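\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\K}{\mathbb K}
\DeclareMathOperator{\dep}{dp}

\title{The Exact Nagata--Higman Index and a Basis Theorem for Nil Zinbiel Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dzhumadil'daev and Tulenbaev proved that a Zinbiel algebra which is nil of index $n$ is nilpotent of index at most $2^n-1$. We determine the best possible bound for every $n$ and every number of generators. Over any field, the value $2^n-1$ is attained with three generators, so Razmyslov's quadratic bound for associative algebras has no Zinbiel analogue. For two generators over an infinite field, the exact value is $43\cdot2^{n-6}+2$ when $n\ge6$. These results follow from an explicit basis of the free nil Zinbiel algebra, which we construct from a Hall set ordered by bracket depth.
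\end{abstract}

\maketitle

\section{Introduction}

The Nagata--Higman theorem \cite{Na52,Hi56}, first found by Dubnov and Ivanov \cite{DI43}, states that an associative algebra of characteristic zero satisfying $x^n=0$ is nilpotent. The size of the nilpotency index is of particular interest, because it governs the degrees of the generators of matrix invariants \cite{Pr76,Ra74}. Higman's argument bounds the index by $2^n-1$. Razmyslov \cite{Ra74} lowered this to $n^2$, and Goel \cite{Go26} recently obtained $n^2-2$ for $n\ge3$. Kuzmin \cite{Ku75} proved the lower bound $n(n+1)/2$ and conjectured that it is exact.

Nilpotency has also been studied for Zinbiel algebras, which are defined by the identity
\[
(x\circ y)\circ z=x\circ(y\circ z+z\circ y).
\]
This identity goes back to Sch\"utzenberger \cite{Sc58}. It was obtained by Loday \cite{Lo95} as the Koszul dual of the Leibniz identity, and it describes the calculus of iterated integrals in control theory \cite{KS97}. Naurazbekova and Umirbaev \cite{NU10} showed that every proper variety of Zinbiel algebras of characteristic zero is nilpotent. Towers \cite{To23} showed that every finite-dimensional Zinbiel algebra is nilpotent.

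In \cite{DT05}, Dzhumadil'daev and Tulenbaev proved a Nagata--Higman theorem for Zinbiel algebras, with the same bound $2^n-1$ as Higman's. This leaves the problem of finding the exact index, and in particular of deciding whether it grows polynomially, as it does in the associative case. To our knowledge, neither question has been answered. In this paper we answer both.

Let $\K$ be a field and let $n,d$ be positive integers. The powers of an element $x$ of a Zinbiel algebra $A$ are
\[
x^{[1]}=x,\qquad x^{[i+1]}=x\circ x^{[i]}.
\]
We call $A$ \emph{nil of index $n$} if $x^{[n]}=0$ for all $x\in A$. Any other product of $n$ copies of $x$ is a positive integer multiple of $x^{[n]}$, so the choice of bracketing is immaterial in characteristic zero. Let $A^m$ be the span of all products of $m$ elements of $A$, with all bracketings. We denote by $N(n,d)$ the least $m$ such that $A^m=0$ for every $d$-generated Zinbiel algebra over $\K$ which is nil of index $n$.

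\medskip
\noindent\textbf{Main Theorem 1.}
Over any field, $N(n,1)=n$ and
\[
N(n,d)=2^n-1\qquad\text{for all }d\ge3.
\]
Over an infinite field, $N(n,2)=1,3,6,12,23$ for $n=1,2,3,4,5$, respectively, and
\[
N(n,2)=43\cdot2^{n-6}+2\qquad\text{for all }n\ge6.
\]

The inequality $N(n,d)\le2^n-1$ is the theorem of \cite{DT05}, and our argument recovers it. What is new is its sharpness and the formula for two generators. Our results do not bear on Kuzmin's conjecture for associative algebras.

We deduce Main Theorem 1 from a description of the free nil algebra in all degrees. Let $X$ be an alphabet with $d$ letters. Write $\dep(t)$ for the depth of a binary tree $t$ with leaves in $X$, and choose a Hall set in which deeper trees are smaller. Every word $w$ has a unique factorization $w=h_1\cdots h_k$ into Hall words $h_1\ge\cdots\ge h_k$. We call $w$ \emph{$n$-admissible} if
\[
k<n\qquad\text{and}\qquad \dep(h_i)+k-i<n\quad\text{for }1\le i\le k.
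\]
Let $\{S_w\}$ be the basis dual to the Poincar\'e--Birkhoff--Witt (PBW) basis attached to this Hall set. An explicit recursion for $S_w$ is recalled in Section \ref{sec:hall}.

\medskip
\noindent\textbf{Main Theorem 2.}
Let $\K$ be an infinite field of any characteristic. The elements $S_w$, where $w$ runs over the nonempty $n$-admissible words, form a basis of the free algebra on $X$ in the variety of Zinbiel algebras which are nil of index $n$.
\medskip

The main tool is Sch\"utzenberger's formula for the dual PBW basis \cite{Sc58}, in the form given by Reutenauer \cite{Re93}. Its expression through the Zinbiel product is familiar from control theory \cite{Su86,KS97}. When the Hall set is ordered by depth, the number of shuffle factors in this formula equals the depth of the Hall tree. It follows that $S_w$ vanishes in the nil algebra when $w$ is not admissible. To prove that the remaining elements are independent, we pair them with a space of products of Lie monomials which is stable under deletion of the first letter.

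\section{Preliminaries}

\subsection{The free Zinbiel algebra $\mathscr Z$}

Let $X$ be a finite nonempty set and let $X^*$ be the set of words in $X$, including the empty word $1$. The length of a word $w$ is denoted by $|w|$. For a commutative ring $R$, let $R\langle X\rangle$ be the free $R$-module on $X^*$. Juxtaposition denotes concatenation, and $\langle\ ,\ \rangle$ is the bilinear form for which the words are orthonormal.

For $a\in X$, define a linear operator $\partial_a$ by $\partial_a1=0$ and $\partial_a(bu)=\delta_{ab}u$, where $b\in X$ and $u\in X^*$. Then
\begin{equation}\label{eq:adjoint}
\langle af,p\rangle=\langle f,\partial_ap\rangle\qquad\text{for }f,p\in R\langle X\rangle.
\end{equation}
The shuffle product $*$ is defined by $1*v=v*1=v$ and
\begin{equation}\label{eq:shuffle}
(au)*(bv)=a\bigl(u*(bv)\bigr)+b\bigl((au)*v\bigr).
\end{equation}
It is commutative and associative, and each $\partial_a$ is a derivation of it.

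Let $\mathscr Z_R$ be the span of the nonempty words, with the product
\[
(au)\circ v=a(u*v).
\]
By \cite{Lo95}, $\mathscr Z:=\mathscr Z_\K$ is the free Zinbiel algebra on $X$. For $f,g\in\mathscr Z_R$ and $a\in X$, the definitions give
\begin{equation}\label{eq:basic}
\begin{gathered}
f=\sum_{b\in X}b\,\partial_bf,\qquad a\circ f=af,\\
f\circ g+g\circ f=f*g,\qquad \partial_a(f\circ g)=(\partial_af)*g.
\end{gathered}
\end{equation}
In particular, the word $a_1\cdots a_m$ equals $a_1\circ(a_2\circ(\cdots\circ a_m))$. Hence $\mathscr Z^m$ is the span of the words of length at least $m$. We put $f^{[0]}=1$.

\begin{lemma}\label{lem:powers}
For $f,g\in\mathscr Z_R$, $c\in R$ and $i\ge1$, we have:
\begin{enumerate}
\item $\partial_a(f^{[i]})=(\partial_af)*f^{[i-1]}$;
\item $(cf)^{[i]}=c^if^{[i]}$ and $(f+g)^{[i]}=\sum_{j=0}^if^{[j]}*g^{[i-j]}$;
\item $i!\,f^{[i]}=f^{*i}$, where $f^{*i}$ is the $i$th shuffle power.
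\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{eq:basic}, and the first equality in (2) is clear. In each of the other two equalities, both sides lie in $\mathscr Z_R$. By (1) and induction on $i$, they have the same image under every $\partial_a$. They are therefore equal, by the first formula in \eqref{eq:basic}.
\end{proof}

\subsection{Hall sets and dual PBW bases}\label{sec:hall}

A \emph{tree} is either a letter of $X$ or an ordered pair $(s,t)$ of trees. Reading the leaves of a tree $t$ from left to right gives a word, whose length we denote by $|t|$. The depth and the Lie monomial of a tree are defined by
\[
\begin{aligned}
\dep(a)&=0,&\dep((s,t))&=1+\max\{\dep(s),\dep(t)\},\\
P_a&=a,&P_{(s,t)}&=P_sP_t-P_tP_s.
\end{aligned}
\]
Throughout the paper we fix a total order on the trees such that
\begin{equation}\label{eq:order}
\dep(s)>\dep(t)\quad\Longrightarrow\quad s<t.
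\end{equation}
Trees of equal depth are ordered arbitrarily. Since $(s,t)<t$ for all $s$ and $t$, this order determines a Hall set $H$ in the sense of \cite[Section 4.1]{Re93}. Namely, $X\subseteq H$, and $(s,t)\in H$ if and only if
\begin{equation}\label{eq:hall}
s,t\in H,\qquad s<t,\qquad\text{and either $s\in X$ or $s=(s',s'')$ with $s''\ge t$.}
\end{equation}

\begin{theorem}[{\cite[Sections 4.1, 4.2 and Theorem 5.3]{Re93}}]\label{thm:hall}
Distinct Hall trees give distinct words, so we may identify each Hall tree with its word. Every word has a unique factorization $w=h_1\cdots h_k$ with $h_i\in H$ and $h_1\ge\cdots\ge h_k$. The products $P_w:=P_{h_1}\cdots P_{h_k}$ form a basis of $\mathbb Q\langle X\rangle$. The dual basis $\{S_w\}$ satisfies $S_1=1$ and
\begin{align}
S_h&=aS_v&&\text{if $h\in H$ and $h=av$ with $a\in X$},\label{eq:Shall}\\
S_w&=\frac{S_{g_1}^{*e_1}*\cdots*S_{g_r}^{*e_r}}{e_1!\cdots e_r!}
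&&\text{if $w=g_1^{e_1}\cdots g_r^{e_r}$ with $g_1>\cdots>g_r$ in $H$}.\label{eq:SQ}
\end{align}
\end{theorem}

\subsection{Integral forms and specialization}

By Lemma \ref{lem:powers}(3), formula \eqref{eq:SQ} can be written without denominators as
\begin{equation}\label{eq:Sword}
S_w=S_{g_1}^{[e_1]}*\cdots*S_{g_r}^{[e_r]}.
\end{equation}

\begin{lemma}\label{lem:integral}
All $P_w$ and $S_w$ lie in $\mathbb Z\langle X\rangle$. Their images in $\K\langle X\rangle$ are dual bases and satisfy \eqref{eq:Shall} and \eqref{eq:Sword}.
\end{lemma}

\begin{proof}
Integrality is clear for $P_w$. For $S_w$ it follows from \eqref{eq:Shall} and \eqref{eq:Sword} by induction on $|w|$. Both elements are homogeneous of degree $|w|$. In each degree, the equalities $\langle S_v,P_w\rangle=\delta_{vw}$ say that two square integer matrices are inverse to each other, and this remains true over $\K$. The operations in the two formulas commute with the map $\mathbb Z\langle X\rangle\to\K\langle X\rangle$.
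\end{proof}

From now on we work over $\K$ unless otherwise stated.

\section{The ideal $\mathscr I_n$ of $\mathscr Z$}

\subsection{The consequences of the nil identity}

For $p\ge0$, let $\mathscr J_p$ be the span of the elements
\[
f_1^{[i_1]}*\cdots*f_r^{[i_r]},\qquad f_1,\dots,f_r\in\mathscr Z,\quad i_1+\cdots+i_r\ge p.
\]
By Lemma \ref{lem:powers}(2), it suffices to take the $f_j$ to be nonempty words. We have
\[
\mathscr J_0=\K\langle X\rangle,\qquad
\mathscr J_{p+1}\subseteq\mathscr J_p,\qquad
\mathscr J_p*\mathscr J_q\subseteq\mathscr J_{p+q}.
\]
For $n\ge1$, set
\[
\mathscr I_n:=\sum_{u\in X^*}u\,\mathscr J_n\subseteq\mathscr Z.
\]

\begin{lemma}\label{lem:ideal}
The subspace $\mathscr I_n$ is an ideal for the shuffle product and a two-sided ideal of the Zinbiel algebra $\mathscr Z$.
\end{lemma}

\begin{proof}
Let $g\in\mathscr J_n$ and $u,v\in X^*$. We show that $(ug)*v\in\mathscr I_n$ by induction on $|u|+|v|$. This is clear if $u$ or $v$ is empty. If $u=au'$ and $v=bv'$, then
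\[
(ug)*v=a\bigl((u'g)*v\bigr)+b\bigl((ug)*v'\bigr)
\]
by \eqref{eq:shuffle}, and the induction hypothesis applies to both terms.

Now let $g\in\mathscr I_n$ and let $f=av$ be a nonempty word. Then $f\circ g=a(v*g)$ lies in $\mathscr I_n$, and so does $g\circ f=f*g-f\circ g$.
\end{proof}

Let $\mathscr I_n'$ be the two-sided ideal of $\mathscr Z$ generated by all $f^{[n]}$ with $f\in\mathscr Z$. Thus $\mathscr Z/\mathscr I_n'$ is the free nil Zinbiel algebra of index $n$ on $X$. We call an element \emph{multilinear} if it is a linear combination of words without repeated letters.

\begin{proposition}\label{prop:nil}
The following statements hold.
\begin{enumerate}
\item We have $\mathscr I_n'\subseteq\mathscr I_n$, with equality if $\K$ is infinite.
\item Every multilinear element of $\mathscr I_n$ is a linear combination of elements $u(w_1*\cdots*w_r)$, where $u\in X^*$, $r\ge n$, and the $w_j$ are nonempty words. All such elements lie in $\mathscr I_n'$, over any field.
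\end{enumerate}
\end{proposition}

\begin{proof}
The inclusion follows from Lemma \ref{lem:ideal}. By \eqref{eq:basic}, $\mathscr I_n'$ is stable under shuffle products and under concatenation by letters on the left. It also contains $f^{[i]}$ for all $i\ge n$. Lemma \ref{lem:powers}(2) gives
\begin{equation}\label{eq:polarize}
(c_1f_1+\cdots+c_rf_r)^{[i]}
=\sum_{i_1+\cdots+i_r=i}c_1^{i_1}\cdots c_r^{i_r}\,f_1^{[i_1]}*\cdots*f_r^{[i_r]}.
\end{equation}
If $\K$ is infinite and $i\ge n$, each coefficient of this polynomial in $c_1,\dots,c_r$ lies in $\mathscr I_n'$. Hence $\mathscr J_n\subseteq\mathscr I_n'$, which proves (1).

The space $\mathscr I_n$ is spanned by the elements $u(w_1^{[i_1]}*\cdots*w_r^{[i_r]})$ with nonempty words $w_j$, all $i_j\ge1$, and $\sum i_j\ge n$. Each is homogeneous in every letter, and can have degree at most one in every letter only if all $i_j=1$. This proves the first assertion of (2). Over any field, \eqref{eq:polarize} and inclusion--exclusion give
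\[
f_1*\cdots*f_n=\sum_{E\subseteq\{1,\dots,n\}}(-1)^{n-|E|}\Bigl(\sum_{j\in E}f_j\Bigr)^{[n]}\in\mathscr I_n',
\]
and the second assertion follows.
\end{proof}

\subsection{Some basis elements in $\mathscr I_n$}

We first record the consequences of ordering the Hall set by depth.

\begin{lemma}\label{lem:depth}
The Hall set $H$ has the following properties.
\begin{enumerate}
\item If $(s,t)\in H$, then $\dep((s,t))=\dep(s)+1$.
\item If $s<t$ are Hall trees of the same depth, then $(s,t)\in H$.
\item For $h\in H$ and $b\in X$, we have $\partial_bS_h\in\mathscr J_{\dep(h)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:order}, $s<t$ implies $\dep(s)\ge\dep(t)$. This gives (1). In (2), if $s=(s',s'')$, then $\dep(s'')<\dep(t)$. Hence $s''>t$, and \eqref{eq:hall} holds.

For (3), follow the left branches of $h$ and write
\begin{equation}\label{eq:spine}
h=(\cdots((a,h_1),h_2),\dots,h_k),\qquad a\in X.
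\end{equation}
Part (1) gives $k=\dep(h)$. By \eqref{eq:hall}, the $h_i$ are Hall trees and $h_1\ge\cdots\ge h_k$. Thus the word $v=h_1\cdots h_k$ has exactly $k$ Hall factors, and $S_v\in\mathscr J_k$ by \eqref{eq:Sword}. Finally, $\partial_bS_h=\delta_{ab}S_v$ by \eqref{eq:Shall}.
\end{proof}

We call a sequence $(t_1,\dots,t_k)$ of arbitrary trees \emph{$n$-admissible} if
\begin{equation}\label{eq:admissible}
k<n\qquad\text{and}\qquad\dep(t_i)+k-i<n\quad\text{for }1\le i\le k.
\end{equation}
Here $k-i$ is the number of trees to the right of $t_i$. The empty sequence is admissible. A word is $n$-admissible when its sequence of Hall factors is.

\begin{proposition}\label{prop:upper}
If the word $w$ is not $n$-admissible, then $S_w\in\mathscr I_n$.
\end{proposition}

\begin{proof}
Let $w=h_1\cdots h_k$ be the Hall factorization. If $k\ge n$, then $S_w\in\mathscr J_n$ by \eqref{eq:Sword}. Otherwise, let $i$ be the least index with $\dep(h_i)+k-i\ge n$, and put
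\[
w'=h_1\cdots h_{i-1},\qquad w''=h_i\cdots h_k.
\]
If $i>1$, minimality gives $h_{i-1}\ne h_i$. Hence $w'$ and $w''$ have no common Hall factor, and $S_w=S_{w'}*S_{w''}$. By Lemma \ref{lem:ideal}, it suffices to prove that $S_{w''}\in\mathscr I_n$.

Write $w''=g_1^{e_1}\cdots g_r^{e_r}$ with $g_1>\cdots>g_r$ and all $e_j\ge1$. Then $\sum e_j=k-i+1$. Since $g_j\le h_i$, we also have $\dep(g_j)\ge\dep(h_i)$ for every $j$. Lemma \ref{lem:powers}(1) gives
\[
\partial_aS_{w''}=\sum_{j=1}^r(\partial_aS_{g_j})*S_{g_1}^{[e_1]}*\cdots*S_{g_j}^{[e_j-1]}*\cdots*S_{g_r}^{[e_r]}.
\]
By Lemma \ref{lem:depth}(3), the $j$th term lies in $\mathscr J_{\dep(g_j)}*\mathscr J_{k-i}\subseteq\mathscr J_n$. Therefore $S_{w''}=\sum_aa\,\partial_aS_{w''}$ lies in $\mathscr I_n$.
\end{proof}

\section{The subspace $\mathscr P_n$ of $\K\langle X\rangle$}

\subsection{Derivatives of Lie monomials}

Let $\mathscr P_n$ be the span of the products $P_{t_1}\cdots P_{t_k}$, where $(t_1,\dots,t_k)$ runs over all $n$-admissible sequences of trees. These trees need not belong to $H$, and the sequence need not be decreasing. We shall use that
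\begin{equation}\label{eq:first}
\partial_a(pq)=(\partial_ap)\,q\qquad\text{if $p$ has zero constant term.}
\end{equation}

\begin{lemma}\label{lem:derivative}
For any tree $t$, the element $\partial_aP_t$ is an integer combination of products $P_{s_1}\cdots P_{s_j}$ such that
\[
j\le\dep(t)\qquad\text{and}\qquad\dep(s_l)+j-l<\dep(t)\quad\text{for }1\le l\le j.
\]
\end{lemma}

\begin{proof}
We use induction on $|t|$. If $t$ is a letter, then $\partial_aP_t$ is zero or the empty product. If $t=(t',t'')$, then \eqref{eq:first} gives
\[
\partial_aP_t=(\partial_aP_{t'})P_{t''}-(\partial_aP_{t''})P_{t'}.
\]
By symmetry, it suffices to consider the first term. It is a combination of the products attached to sequences $(s_1,\dots,s_j,t'')$, where $(s_1,\dots,s_j)$ satisfies the assertion for $t'$. The new sequence has length $j+1\le\dep(t')+1\le\dep(t)$. For $l\le j$ we have
\[
\dep(s_l)+(j+1)-l<\dep(t')+1\le\dep(t),
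\]
and the last tree satisfies $\dep(t'')<\dep(t)$.
\end{proof}

\begin{proposition}\label{prop:stable}
For every $a\in X$, we have $\partial_a\mathscr P_n\subseteq\mathscr P_n$.
\end{proposition}

\begin{proof}
Since $\partial_a1=0$, we consider an admissible sequence $(t_1,\dots,t_k)$ with $k\ge1$. By \eqref{eq:first} and Lemma \ref{lem:derivative}, the element $\partial_a(P_{t_1}\cdots P_{t_k})$ is a combination of the products attached to sequences
\[
(s_1,\dots,s_j,t_2,\dots,t_k),
\]
where $(s_1,\dots,s_j)$ satisfies the conditions of that lemma for $t_1$. Such a sequence has length $j+k-1\le\dep(t_1)+k-1<n$. There are $j-l+k-1$ trees to the right of $s_l$, and
\[
\dep(s_l)+j-l+k-1<\dep(t_1)+k-1<n.
\]
The conditions on $t_2,\dots,t_k$ are unchanged. Hence the sequence is admissible.
\end{proof}

\subsection{The pairing between $\mathscr I_n$ and $\mathscr P_n$}

\begin{lemma}\label{lem:primitive}
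If $k<n$, then $\langle\mathscr J_n,P_{t_1}\cdots P_{t_k}\rangle=0$ for all trees $t_1,\dots,t_k$.
\end{lemma}

\begin{proof}
The space $\mathscr J_n$ is spanned by the elements $w_1^{[i_1]}*\cdots*w_r^{[i_r]}$ with nonempty words $w_j$ and $\sum i_j\ge n$. These are defined over $\mathbb Z$, so it suffices to check the vanishing over $\mathbb Q$. By Lemma \ref{lem:powers}(3), we may then consider a product $v_1*\cdots*v_m$ of $m\ge n$ nonempty words.

Let $\Delta\colon\mathbb Q\langle X\rangle\to\mathbb Q\langle X\rangle^{\otimes m}$ be the homomorphism for concatenation that sends a letter $a$ to
\[
\sum_{i=1}^m1^{\otimes(i-1)}\otimes a\otimes1^{\otimes(m-i)}.
\]
It is adjoint to the $m$-fold shuffle product, that is,
\[
\langle v_1*\cdots*v_m,p\rangle=\langle v_1\otimes\cdots\otimes v_m,\Delta p\rangle.
\]
The formula defining $\Delta a$ is preserved by commutators, so it also holds with $P_t$ in place of $a$. Since $k<m$, each term of $\Delta(P_{t_1})\cdots\Delta(P_{t_k})$ has a tensor factor equal to $1$. The pairing vanishes because all the $v_i$ are nonempty.
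\end{proof}

\begin{proposition}\label{prop:lower}
We have $\langle\mathscr I_n,\mathscr P_n\rangle=0$.
\end{proposition}

\begin{proof}
Let $u=a_1\cdots a_l$, $g\in\mathscr J_n$ and $p\in\mathscr P_n$. By \eqref{eq:adjoint},
\[
\langle ug,p\rangle=\langle g,\partial_{a_l}\cdots\partial_{a_1}p\rangle.
\]
The element $\partial_{a_l}\cdots\partial_{a_1}p$ lies in $\mathscr P_n$ by Proposition \ref{prop:stable}. The right-hand side is therefore zero by Lemma \ref{lem:primitive}.
\end{proof}

\section{The basis theorem and the exact nilpotency index}

\subsection{Longest Hall trees of bounded depth}

Let $d=|X|$, and let $\mu_j$ be the greatest length of a Hall tree of depth at most $j$.

\begin{lemma}\label{lem:lengths}
The numbers $\mu_j$ are as follows.
\begin{enumerate}
\item If $d\ge3$, then $\mu_j=2^j$ for all $j\ge0$.
\item If $d=2$, then $(\mu_0,\dots,\mu_5)=(1,2,3,6,11,22)$, and $\mu_j=43\cdot2^{j-6}$ for $j\ge6$.
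\end{enumerate}
\end{lemma}

\begin{proof}
A Hall tree of depth at most $j+1$ is a letter or a pair $(s,t)$ of Hall trees $s<t$ of depth at most $j$. Conversely, by Lemma \ref{lem:depth}(2), every two-element set of Hall trees of depth exactly $j$ gives one Hall tree of depth $j+1$.

Suppose that there are $b\ge3$ Hall trees of depth $j$ and length $\mu_j$. Then $\mu_{j+1}=2\mu_j$, and this length is attained by at least $\binom b2\ge3$ Hall trees of depth $j+1$. The maximal length thus doubles at every later step. Taking $j=0$ proves (1).

For (2), let $X=\{x,y\}$ with $x<y$. By \eqref{eq:hall} and Lemma \ref{lem:depth}(1), the only Hall tree of depth $1$ is $c=(x,y)$. Those of depth $2$ are $p=(c,x)$ and $q=(c,y)$. Those of depth $3$ are one of $(p,q)$ and $(q,p)$, together with
\[
(p,c),\quad(q,c),\quad(p,x),\quad(q,x),\quad(q,y).
\]
This gives the first row of the following table.
\[
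\begin{array}{c|l}
j&\text{longest Hall trees of depth at most $j$}\\ \hline
3&\text{one of length $6$, two of length $5$, three of length $4$}\\
4&\text{two of length $11$, four of length $10$}\\
5&\text{one of length $22$, eight of length $21$}\\
6&\text{eight of length $43$}
\end{array}
\]
In each row, the listed trees have depth exactly $j$, and all other Hall trees of depth at most $j$ are shorter. Each further row follows from the preceding one.

For $j=4$, a pair of total length at least $10$ has lengths $\{6,5\}$, $\{6,4\}$ or $\{5,5\}$. These give $2$, $3$ and $1$ trees, respectively. For $j=5$, a pair of total length at least $21$ has lengths $\{11,11\}$ or $\{11,10\}$. These give $1$ and $8$ trees. For $j=6$, a pair of total length at least $43$ has lengths $\{22,21\}$, which gives $8$ trees. Since $8\ge3$, the maximal length doubles from $j=6$ onwards.
\end{proof}

\begin{proposition}\label{prop:top}
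The greatest length of an $n$-admissible word is $n-1$ if $d=1$, and is $\mu_1+\cdots+\mu_{n-1}$ if $d\ge2$.
\end{proposition}

\begin{proof}
If $d=1$, the only Hall tree is the single letter, and the assertion is clear. Let $d\ge2$, and let $h_1\cdots h_k$ be the Hall factorization of an admissible word. By \eqref{eq:admissible}, we have $\dep(h_i)\le n-1-k+i$ and $n-k\ge1$. Hence
\[
|h_1\cdots h_k|\le\mu_{n-k}+\cdots+\mu_{n-1}\le\mu_1+\cdots+\mu_{n-1}.
\]
By Lemma \ref{lem:lengths}, the sequence $(\mu_j)$ is strictly increasing. So for each $j$ there is a Hall tree $g_j$ of length $\mu_j$ and depth exactly $j$. By \eqref{eq:order}, we have $g_1>\cdots>g_{n-1}$. The word $g_1\cdots g_{n-1}$ is admissible, since $\dep(g_i)+(n-1)-i=n-1$, and it attains the bound.
\end{proof}

\subsection{Main results}

The following theorem contains Main Theorem 2.

\begin{theorem}\label{thm:basis}
Over any field, the elements $S_w$ with $w$ not $n$-admissible form a basis of $\mathscr I_n$. Consequently, the images of the $S_w$ with $w$ nonempty and $n$-admissible form a basis of $\mathscr Z/\mathscr I_n$. This algebra is nil of index $n$. If $\K$ is infinite, it is the free nil Zinbiel algebra of index $n$ on $X$.
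\end{theorem}

\begin{proof}
By Proposition \ref{prop:upper}, $S_w\in\mathscr I_n$ whenever $w$ is not admissible. Conversely, let $f\in\mathscr I_n$. By Lemma \ref{lem:integral},
\[
f=\sum_{w\in X^*}\langle f,P_w\rangle S_w.
\]
If $w$ is admissible, then $P_w\in\mathscr P_n$, so $\langle f,P_w\rangle=0$ by Proposition \ref{prop:lower}. This proves the assertions about bases. The last two assertions follow from Proposition \ref{prop:nil}(1).
\end{proof}

\begin{proof}[Proof of Main Theorem 1]
Let $L$ be the greatest length of an $n$-admissible word. The space $\mathscr Z^m$ is spanned by the $S_w$ with $|w|\ge m$. By Theorem \ref{thm:basis}, the nilpotency index of $\mathscr Z/\mathscr I_n$ is therefore $L+1$. Hence $N(n,d)\ge L+1$ over any field, with equality over an infinite field.

We compute $L+1$ from Proposition \ref{prop:top} and Lemma \ref{lem:lengths}. For $d=1$ it equals $n$. For $d\ge3$ it equals
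\[
1+(2+4+\cdots+2^{n-1})=2^n-1.
\]
For $d=2$ it equals $1,3,6,12,23,45$ when $n=1,\dots,6$, and for $n\ge6$ it equals
\[
45+43(2^{n-6}-1)=43\cdot2^{n-6}+2.
\]

It remains to prove the upper bounds for $d\ne2$ over a finite field. A Zinbiel algebra generated by one element $x$ has $A^n$ spanned by the powers $x^{[i]}$ with $i\ge n$. Thus $N(n,1)\le n$.

For the other bound, put $m=2^n-1$ and take an alphabet with $m$ letters. By the computation above, every word of length $m$ lies in $\mathscr I_n$. A product of the $m$ distinct letters, with any bracketing, is multilinear of degree $m$. It therefore lies in $\mathscr I_n'$ by Proposition \ref{prop:nil}(2). Substituting arbitrary elements for the letters, we obtain $A^m=0$ for every Zinbiel algebra $A$ which is nil of index $n$.
\end{proof}

The same algebras give the exact bound for solvability. Put $A^{(0)}=A$ and $A^{(j+1)}=A^{(j)}\circ A^{(j)}$. Since $A^{(j)}\subseteq A^{2^j}$, a nil algebra of index $n$ satisfies $A^{(n)}=0$; see also \cite{DT05}.

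\begin{corollary}
Let $n\ge2$ and $d\ge3$. Over any field, the algebra $A=\mathscr Z/\mathscr I_n$ satisfies $A^{(n-1)}\ne0$.
\end{corollary}

\begin{proof}
We show by induction that $S_h\in\mathscr Z^{(j)}$ for every Hall tree $h$ of depth $j$ and length $2^j$. This is clear for $j=0$. For $j\ge1$ we have $h=(s,t)$, where $s$ and $t$ both have depth $j-1$ and length $2^{j-1}$. Write the word of $s$ as $av$ with $a\in X$. By \eqref{eq:spine}, the Hall factors of $v$ are proper subtrees of $s$, so they are all strictly greater than $t$. Hence
\[
S_h=aS_{vt}=a(S_v*S_t)=S_s\circ S_t\in\mathscr Z^{(j)}.
\]
By Lemma \ref{lem:lengths}(1), such a tree exists for $j=n-1$. Its word is $n$-admissible, so $S_h\notin\mathscr I_n$.
\end{proof}

Finally, we obtain the exact index when the right multiplications generate a nilpotent algebra.

\begin{corollary}
Let $A$ be a Zinbiel algebra over any field satisfying
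\begin{equation}\label{eq:right}
(\cdots((x\circ y_1)\circ y_2)\cdots)\circ y_n=0.
\end{equation}
Then $A^{2^n}=0$. There is such an algebra with three generators and $A^{2^n-1}\ne0$.
\end{corollary}

\begin{proof}
In $\mathscr Z$, the left-hand side of \eqref{eq:right} equals $x\circ(y_1*\cdots*y_n)$. The ideal $\mathscr K$ generated by these elements contains $u(w_1*\cdots*w_r)$ whenever $u,w_1,\dots,w_r$ are nonempty words and $r\ge n$. Every word of length $2^n-1$ lies in $\mathscr I_n$. By Proposition \ref{prop:nil}(2), $\mathscr K$ therefore contains every multilinear word of length $2^n$. Taking an alphabet with $2^n$ letters proves the first assertion.

Now let $|X|=3$ and put $\mathscr K'=\sum_{a\in X}a\,\mathscr I_n$. For $g\in\mathscr I_n$ and a nonempty word $f=bv$, we have
\[
(ag)\circ f=a(g*f),\qquad f\circ g=b(v*g).
\]
Since $\mathscr K'\subseteq\mathscr I_n$, these formulas and Lemma \ref{lem:ideal} show that $\mathscr K'$ is an ideal containing $\mathscr K$. Choose an admissible word $w$ of length $2^n-2$. Then $S_w\notin\mathscr I_n$, so $aS_w\notin\mathscr K'$. Thus $A=\mathscr Z/\mathscr K'$ satisfies \eqref{eq:right} and $A^{2^n-1}\ne0$.
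\end{proof}

\end{document}
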